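# Atoms, initial segments and the first-order theory of the transducer degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study infinite words ordered by finite-state transduction, with erasing allowed. The degree of the Thue–Morse word is not an atom: every countable partial order embeds below it. There is nevertheless an explicit 2-automatic atom below it. Every nontrivial countable bounded distributive lattice occurs as an initial segment in continuum many ways, so there are continuum many atoms. No two incomparable degrees have a supremum. Finally, the first-order theory of the degrees is recursively isomorphic to true second-order arithmetic.

## 1. Introduction

A *transducer* is a deterministic finite automaton that emits a finite, possibly empty, word on each transition. For infinite words over finite alphabets, write $y\le x$ if some transducer maps $x$ to $y$, and $x\equiv y$ if $x\le y\le x$. The equivalence classes are the *transducer degrees*, introduced by Endrullis, Hendriks and Klop [5]. They form a partial order $\mathcal D$ whose least element $\mathbf 0$ consists of the ultimately periodic words. An *atom* is a minimal nonzero degree.

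Sprunger, Tune, Endrullis and Moss [15] used eigenvalues to rule out common *non-erasing* transducts of morphic words. Their motivation was the structure of $\mathcal D$, and they identified erasing transducers as the next obstacle.

### Previous results

- The words $\prod_n 10^{n}$ and $\prod_n 10^{n^2}$ have atom degrees [5, 4]. For each $k\ge1$ there is an atom $\prod_n10^{p(n)}$ with $p$ a polynomial of degree $k$, which gives countably many atoms [6].
- Some nonzero degree has no atom below it [4].
- Some pairs of degrees have no supremum, and some have no infimum [7].
- Kaufmann found a diamond in $\mathcal D$ and classified the degrees below $\prod_n10^{n^3}$ [9].
- Recent preservation theorems for recurrence, morphicity and factor frequencies appear in [1].

Endrullis, Karhumäki, Klop and Saarela [6] single out three open questions. Are there $2^{\aleph_0}$ atoms? Are there uncomputable atoms? Is the degree of the Thue–Morse word an atom? The surveys [7, 8] collect further problems. To my knowledge these three questions have remained open. We answer all three, and we determine the complexity of the theory of $\mathcal D$.

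### New results

Let $T=T_0T_1\cdots=01101001\cdots$ be the Thue–Morse word.

**Theorem A.** *The degree of $T$ is not an atom: the word $(T_{3n}+T_{3n+1}\bmod 2)_{n\ge0}$ lies strictly between $\mathbf 0$ and $T$. Moreover, every countable partial order embeds in the degrees below $T$.*

**Theorem B.** *Every degree below $T$ contains a 2-automatic word, and there is an atom below $T$.*

**Theorem C.** *Let $L$ be a lattice with at least two elements. Suppose that $L$ is countable, bounded and distributive, or that $L$ is the dual of the congruence lattice of a finite algebra. Then there are $2^{\aleph_0}$ degrees $\mathbf x$ of uniformly recurrent words with $[\mathbf 0,\mathbf x]\cong L$.*

Taking $L=\{0,1\}$ gives $2^{\aleph_0}$ atoms, all but countably many of them uncomputable. Taking $L=\mathbb Q\cap[0,1]$ gives densely ordered initial segments.

**Theorem D.** *Every nonempty countable downward closed set of degrees is the set of common lower bounds of two incomparable degrees. Consequently, a nonempty set of degrees has a supremum only if it has a greatest element.*

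**Theorem E.** *The first-order theory of $(\mathcal D,\le)$ is recursively isomorphic to true second-order arithmetic. In particular, it is undecidable.*

Theorems A and B start from the annotated morphisms of Dekking [3] and the eigenvalue viewpoint of [15]. The other three proofs follow models from the Turing degrees: Spector's minimal degrees and exact pairs [14], the initial segment constructions of Lachlan and Lerman [10, 11], and the Nerode–Shore approach [12] to Simpson's theorem [13]. The finite-state arguments that make these methods work here are Lemmas 6 and 8.

### Conventions

A transducer $M$ has state set $Q$ and initial state $q_0$. On reading $w$ from state $q$, it reaches state $q\cdot w$ and outputs $\lambda(q,w)$. For an equivalence relation $E$ on letters, $x/E$ is the word of $E$-classes of the letters of $x$.

We use the following elementary facts.

- Transducers compose, and they can simulate bounded look-ahead.
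- Adding or deleting a finite prefix preserves the degree.
- Each degree contains a binary word, and only countably many binary words lie below a given word.
- Let $\theta$ be a morphism whose distinct letter images form a *prefix code*: they are nonempty, and none is a prefix of another. Then $\theta(x)\equiv x/E$, where $a\mathrel Eb$ means $\theta(a)=\theta(b)$.

## 2. Transducers reading the period-doubling word

Let $\nu$ be the 2-adic valuation on $\mathbb Q$. The period-doubling word $d=d_1d_2\cdots=abaaabab\cdots$ has $d_n=a$ if $\nu(n)$ is even and $d_n=b$ otherwise. Passing from $n-1$ to $n$ changes $\nu(n)+1$ binary digits. Hence $d_n=a$ exactly when $T_{n-1}\ne T_n$, and $d\equiv T$.

We have
$$d_{m+l}=d_l\qquad\text{if }2^e\mid m\text{ and }0<l<2^e. \tag{1}$$
Put $P_k=d_1\cdots d_{4^k-1}$. By (1) and $d_{4m}=d_m$,
$$d=P_k\,d_1P_k\,d_2P_k\cdots,\qquad P_{k+1}=P_k\,aP_k\,bP_k\,aP_k. \tag{2}$$
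The morphism $\tau$ defined by $\tau(c)=c\,aba$ for $c\in\{a,b\}$ therefore satisfies $\tau^k(c)=cP_k$.

The next lemma says that, at large scales, every transducer acts on $d$ by permutations and has asymptotically constant output rate.

**Lemma 1.** *Let $M$ be a transducer with $M(d)$ infinite. There are a set $I=\{r,2r,3r,\dots\}$ with $r\ge1$, a set $V\subseteq Q$, a state $t_0\in V$, and a transitive action $(t,w)\mapsto t*w$ of $\{a,b\}^*$ on $V$ by permutations, with the following properties.*

(a) *For $k\in I$, $t\in V$ and $c\in\{a,b\}$,*
$$q_0\cdot P_k=t_0,\qquad t\cdot cP_k=t*c,\qquad t*P_k=t.$$

(b) *For all $t,t'\in V$ and $e\ge0$, some positive multiple $m$ of $2^e$ satisfies $t*d_1\cdots d_m=t'$.*

(c) *There is $\gamma>0$ such that the words $u_k=\lambda(q_0,P_k)$ and $O_k(t,c)=\lambda(t,cP_k)$, for $t\in V$ and $c\in\{a,b\}$, all have length $(\gamma+o(1))4^k$ as $k\to\infty$ in $I$.*

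We regard $(t,c)$ as an edge from $t$ to $t*c$, labelled $c$. Since the letters act by permutations, (b) and (1) imply:

(b′) *Every path in $V$ labelled $d$ contains every finite path whose label is a factor of $d$.*

*Proof.* (a) Since $P_k$ is a suffix of $P_{k+1}$, the sets $Q\cdot P_k$ decrease. They equal a fixed set $Q_\infty$ for $k\ge k_0$. For such $k$, the words $aP_k$ and $bP_k$ map $Q_\infty$ into itself, and (2) gives $Q_\infty\cdot aP_k\,bP_k\,aP_k=Q_\infty$. So both words permute $Q_\infty$.

Consider the triple consisting of $q_0\cdot P_k$ and the actions of $aP_k$ and $bP_k$ on $Q$. By (2), it determines the corresponding triple for $k+1$. These triples are therefore eventually periodic. Choose $r\ge\max(k_0,1)$ so that they are constant on $I=\{r,2r,\dots\}$.

Put $t_0=q_0\cdot P_r$, define $t*w=t\cdot\tau^r(w)$, and let $V$ be the orbit of $t_0$. For $k\in I$,
$$(t*c)*P_k=t\cdot\tau^{r+k}(c)=t*c.$$
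Thus $P_k$ acts trivially on $V$.

(b) Put $s_m=t*d_1\cdots d_m$. By (a) and (2), for $k\in I$,
$$s_{4^km}=s_m,\qquad s_{4^km+1}=s_m*a,\qquad s_{4^km+2}=s_m*ab.$$
The set $\{s_m:m\ge1\}$ is invariant under the permutations $a$ and $ab$, so it equals $V$. The first identity now gives (b).

(c) Define a substitution $\eta$ on edges by sending $(t,c)$ to the path from $t$ labelled $cP_r$. This path ends at $t*c$. Hence $\eta^j(t,c)$ is the path from $t$ labelled $cP_{jr}$, and $\eta$ is primitive by (b′).

For $k\in I$, the word $O_{k+r}(t,c)$ is the product of the words $O_k$ along the $4^r$ edges of $\eta(t,c)$. The vectors $\ell_k=(|O_k(t,c)|/4^k)_{t,c}$ thus satisfy $\ell_{k+r}=\Pi\ell_k$ for a primitive stochastic matrix $\Pi$. By the Perron–Frobenius theorem, all entries of $\ell_k$ tend to a common limit $\gamma$. It is positive because $M(d)$ is infinite, so $\ell_r\neq0$.

Finally, $u_{k+r}$ is $u_k$ followed by $4^r-1$ words $O_k(t,c)$. Hence
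$$|u_{k+r}|-|u_k|=(\gamma+o(1))(4^{k+r}-4^k),$$
and summing gives the estimate for $|u_k|$. ∎

Writing $t_m=t_0*d_1\cdots d_m$, we obtain
$$M(d)=u_k\prod_{m\ge1}O_k(t_{m-1},d_m)\qquad(k\in I). \tag{3}$$

## 3. Thue–Morse is not an atom

A *mask* is a nonempty periodic set $U\subseteq\mathbb Z$ with an odd period. Let $d[U]$ be the word whose $n$th letter is $d_n$ for $n\in U$ and a blank symbol $\square$ otherwise.

**Lemma 2.** *Let $U$ be a mask with odd period $s$. If a word of length at least $s2^{e+1}$ occurs in $d[U]$ at two positions at distance $\Delta$, then $2^e\mid\Delta$. In particular, $d[U]$ is not ultimately periodic.*

*Proof.* Suppose $j=\nu(\Delta)<e$. By the Chinese remainder theorem, the first occurrence covers a position $n\in U$ with $n\equiv2^{j+1}\pmod{2^{j+2}}$. Then $\nu(n)=j+1$ and $\nu(n+\Delta)=j$. So $d[U]$ has different letters at $n$ and $n+\Delta$, a contradiction. ∎

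**Proposition 3.** *For masks $U$ and $W$, we have $d[U]\le d[W]$ if and only if $\rho U\subseteq W$ for some positive rational $\rho$.*

*Proof.* Let $s$ be a common odd period of $U$ and $W$.

Suppose $\rho U\subseteq W$, with $\rho=p/q$. For positive $n\in U$, the letter $d_n$ equals $d_{\rho n}$ if $\nu(\rho)$ is even, and is the other letter if $\nu(\rho)$ is odd. So one fixed rule converts successive blocks of $ps$ letters of $d[W]$ into successive blocks of $qs$ letters of $d[U]$.

Conversely, suppose $N(d[W])=d[U]$. Let $M$ read $d$, count positions modulo $s$, blank the letters at positions outside $W$, and feed the result to $N$. Apply Lemma 1 to $M$. From now on, $k$ ranges over the infinitely many elements of $I$ with $4^k\equiv1\pmod s$.

The state $t_{m-1}$ is reached after $4^km-1$ input letters. If $m\notin W$, the next letter is blanked. Hence
$$O_k(t_{m-1},a)=O_k(t_{m-1},b)\qquad(m\notin W). \tag{4}$$

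For $m\ge2$, consider the factor
$$Z_k(m)=O_k(t_{m-2},d_{m-1})\,O_k(t_{m-1},d_m)$$
in (3). For fixed $m$, it occupies an interval of $d[U]$ with endpoints $(\gamma(m-1)+o(1))4^k$ and $(\gamma(m+1)+o(1))4^k$.

**Claim.** *If $Z_k(m)=Z_k(m')$ for all $k$, then for large $k$ the displacement between these occurrences is exactly $\gamma(m'-m)4^k$.*

Indeed, the displacement $\Delta_k$ satisfies $\Delta_k/4^k\to\gamma(m'-m)$. By Lemma 2, there is a constant $C$ with $\Delta_k/4^k\in2^{-C}\mathbb Z$ for all large $k$. A convergent sequence in $2^{-C}\mathbb Z$ is eventually constant. This proves the claim.

By the pigeonhole principle, some $m\ne m'$ give the same triple $(t_{m-2},d_{m-1},d_m)$. The claim then shows that $\gamma$ is rational. Choose $g$ so that $2^g\equiv1\pmod s$ and $\rho=2^g/\gamma$ has odd denominator $q$. We show that $\rho U\subseteq W$.

Suppose that $j\in U$ and $\xi=\rho j\notin W$, where $\xi$ need not be an integer. Write $\xi=m+f$ with $m\in\mathbb Z$ and $0\le f<1$. Changing $j$ by a multiple of $sq$ preserves both assumptions and the value of $f$. So we may make $j$ positive and then multiply it by a large power of 2 congruent to 1 modulo $sq$. We may thus assume that $m\ge2$ and that $e=\nu(\xi)$ satisfies
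$$e>\nu(f+1),\qquad\text{and}\qquad e>\nu(f)\ \text{ if }f\ne0.$$
Note that $\gamma\xi=2^gj\in U$.

Since $f$ has odd denominator, some integer $i\ge2$ has $\nu(i+f)=e+1$. Choose $E\ge e+2$ with $2^E>i$. By Lemma 1(b), some positive multiple $m_0$ of $2^E$ satisfies
$$t_{m_0}*d_1\cdots d_{i-2}=t_{m-2}.$$
Put $m'=m_0+i$ and $\xi'=m'+f$. Then $\nu(\xi')=e+1$, and $t_{m'-2}=t_{m-2}$ by (1).

We have $\nu(m-1)=\nu(f+1)=\nu(m'-1)$. Hence $d_{m-1}=d_{m'-1}$ and $t_{m-1}=t_{m'-1}$. If $f\ne0$, then likewise $\nu(m)=\nu(f)=\nu(m')$, so $d_m=d_{m'}$. If $f=0$, then $m=\xi\notin W$, so (4) applies. In both cases $Z_k(m)=Z_k(m')$ for all $k$.

For large $k$, the position $n=\gamma\xi4^k\in U$ lies inside the occurrence $Z_k(m)$, because $m-1<\xi<m+1$. By the claim, the corresponding position in $Z_k(m')$ is $n'=\gamma\xi'4^k$. The letter at $n$ is not blank, so $d_n=d_{n'}$. But $\nu(n')=\nu(n)+1$, a contradiction. ∎

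**Proof of Theorem A.** We have $d=d[\mathbb Z]$. No positive rational $\rho$ satisfies $\rho\mathbb Z\subseteq1+3\mathbb Z$, since $0\in\rho\mathbb Z$. By Lemma 2 and Proposition 3, the word $d[1+3\mathbb Z]$ lies strictly between $\mathbf 0$ and $d\equiv T$. It is equivalent to $(d_{3n+1})_{n\ge0}$, which is the word in the theorem up to renaming letters.

Now let $\{p_1,p_2,\dots\}$ be a countable partial order, and let $\pi_1,\pi_2,\dots$ be the odd primes. Define recursively
$$U_n=\bigcup_{i<n,\ p_i<p_n}U_i\ \ \cup\ \ \Big((\mathbb Z\setminus\pi_n\mathbb Z)\cap\bigcap_{j<n,\ p_j>p_n}U_j\Big),$$
where an empty intersection is $\mathbb Z$. By induction, each $U_n$ is a mask that contains 1 and is closed under taking divisors. Also by induction, $p_i\le p_j$ implies $U_i\subseteq U_j$.

Suppose $p_i\not\le p_j$. Let $m$ be the product of the primes $\pi_l$ with $l\le\max(i,j)$ and $p_l\not\ge p_i$. Induction on $l\le\max(i,j)$ shows that $m\in U_l$ if and only if $p_l\ge p_i$. Hence $U_i\not\subseteq U_j$.

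Finally, if $\rho U_i\subseteq U_j$, then $\rho$ is an integer because $1\in U_i$, and closure under divisors gives $U_i\subseteq U_j$. By Proposition 3, $d[U_i]\le d[U_j]$ if and only if $p_i\le p_j$. ∎

## 4. A normal form below Thue–Morse, and an automatic atom

A *diagram* $D$ consists of a finite set $X$ on which $a,b$ act transitively by permutations, a start state $x_0$, and a set of *blind* states. Each blind state $x$ must satisfy $xa=xb$.

Put $x_m=x_0d_1\cdots d_m$. Let $w(D)$ be the word whose $m$th letter is $(x_{m-1},\square)$ if $x_{m-1}$ is blind, and $(x_{m-1},d_m)$ otherwise. This is a letter-to-letter transduct of the 2-automatic word $d$. It is therefore 2-automatic, by Cobham's theorem that uniform transductions preserve $k$-automaticity [2].

**Proposition 4.** *Let $y=M(d)$ be infinite and not ultimately periodic, and use the notation of Lemma 1. Then $y\equiv w(D)$ for a diagram $D$ whose action is a quotient of $(V,*)$ and whose start state is the class of $t_0$. The class of $t$ is blind whenever $t*a=t*b$ and $O_r(t,a)=O_r(t,b)$.*

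*Proof.* Let $\theta(t,w)=\lambda(t,\tau^r(w))$. This is the product of the words $O_r$ along the path from $t$ labelled $w$. Put $R_t=\theta(t,d)$, so that $y=u_rR_{t_0}$. Throughout, $k\in I$. Since $\theta(t,cP_k)=O_{k+r}(t,c)$, the prefix $\theta(t,P_k)$ of $R_t$ has length $(\beta+o(1))4^k$, where $\beta=\gamma4^r$.

**Step 1. There is a constant $C$ such that every factor of any $R_t$ with period $p$ has length at most $Cp$.**

By (b′) and (2), there is $C_0$ such that any $C_0$ consecutive edges of a path labelled $d$ include every two-edge path whose label is a factor of $d$.

Given $p$, take the least $k\ge2r$ in $I$ for which all words $O_k(t,c)$ have length at least $p$. By Lemma 1(c), $4^k=O(p)$. The word $R_t$ consists of the prefix $\theta(t,P_{k-r})$ followed by the words $O_k$ along a path labelled $d$. All these pieces have length $O(p)$.

So, for a suitable $C$, a factor longer than $Cp$ contains every product of two consecutive factors $O_k$ in (3). If it had period $p$, the infinite product in (3) would have period $p$. This contradicts the assumption on $y$.

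In particular, no $R_t$ is ultimately periodic.

**Step 2. The quotient action.**

Write $t\approx t'$ if $R_t$ and $R_{t'}$ have a common infinite suffix. For each class $[t]$, choose a suffix $S_{[t]}$ common to all its words $R_t$, and write $R_t=h_tS_{[t]}$. For large $k$, define $G_k(t,c)$ by
$$h_t\,G_k(t,c)=\theta(t,P_kc)\,h_{t*c}. \tag{5}$$
The word $G_k(t,c)$ has length $(\beta+o(1))4^k$. Apart from its last $O(1)$ letters, it is a prefix of $S_{[t]}$. By (2) and (5), $S_{[t]}$ is the product of the words $G_k$ along the path from $t$ labelled $d$:
$$S_{[t]}=G_k(t,a)\,G_k(t*a,b)\,G_k(t*ab,a)\cdots. \tag{6}$$

Let $t\approx t'$, and put $\Delta_k=|G_k(t,a)|-|G_k(t',a)|=o(4^k)$. Comparing the second factors in (6) for $t$ and $t'$ gives, for large $k$,
$$S_{[t*a]}(i)=S_{[t'*a]}(i+\Delta_k)\qquad\text{for }|\Delta_k|<i\le\beta4^k/2. \tag{7}$$
If $\Delta_k\ne\Delta_{k+r}$, then (7) for $k$ and $k+r$ gives a factor of $S_{[t'*a]}$ of length at least $\beta4^k/4$ with period $|\Delta_k-\Delta_{k+r}|=o(4^k)$. Step 1 excludes this for large $k$.

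So $\Delta_k$ is eventually constant, and (7) shows that $t*a\approx t'*a$. The constant is 0, because $S_{[t*a]}$ is not ultimately periodic. Thus $G_k(t,a)=G_k(t',a)$ for large $k$.

Cancel this common first factor in (6) and repeat the argument. We obtain $t*ab\approx t'*ab$, and $G_k(t*a,b)=G_k(t'*a,b)$ for large $k$.

The letter $a$ maps the finite set of equivalent pairs injectively into itself. So every equivalent pair has the form $(t*a,t'*a)$ with $t\approx t'$. Consequently the action descends to $X=V/{\approx}$, and for large $k$ the word $G_k(t,c)$ depends only on $[t]$ and $c$.

**Step 3. Decoding.**

Call $x\in X$ blind if some $t\in x$ satisfies
$$\theta(t,a)R_{t*a}=\theta(t,b)R_{t*b}.$$
This includes the classes named in the proposition. For such a $t$ we have $t*a\approx t*b$. Since $S_{[t*a]}$ is not periodic, we also have $\theta(t,a)h_{t*a}=\theta(t,b)h_{t*b}$. Hence a blind state satisfies $xa=xb$ and $G_k(x,a)=G_k(x,b)$. This defines the diagram $D$.

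If $x$ is not blind, fix $t\in x$. By (5), for any letters $c,c'$, the word $h_tG_k(x,c)G_k(xc,c')$ begins with
$$\theta(t,P_k)\ \theta(t,c)\,\theta(t*c,P_k).$$
The first factor is independent of $c$. The remaining two form a prefix of $\theta(t,c)R_{t*c}$ whose length tends to infinity with $k$. For large $k$, the prefixes for $c=a$ and $c=b$ therefore disagree at some position.

Fix a sufficiently large $k$. Then
$$y\equiv S_{[t_0]}=\prod_{m\ge1}G_k(x_{m-1},d_m),$$
which is a morphic image of $w(D)$. Conversely, a transducer recovers $w(D)$ from this product by keeping track of $x$. At a blind state it outputs $(x,\square)$, consumes $G_k(x,a)$ and moves to $xa$. At any other state it finds $c$ by bounded look-ahead, outputs $(x,c)$, consumes $G_k(x,c)$ and moves to $xc$. ∎

Define $z=z_1z_2\cdots=1\,2\,3\,4\,5\,3\,4\,1\,2\,4\,5\,6\cdots$ over $\mathbb Z/7$ by $z_0=0$ and
$$z_n=\begin{cases}z_{n-1}+1&\text{if }T_n\ne T_{n-1},\\ 2z_{n-1}&\text{if }T_n=T_{n-1}.\end{cases}$$

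**Proposition 5.** *The degree of $z$ is an atom.*

*Proof.* Let $a$ act on $\mathbb Z/7$ by $u\mapsto u+1$, and $b$ by $u\mapsto2u$. Then $z$ is the sequence of states on input $d$. The two maps agree only at $u=1$. They generate a group of order 21, in which squaring is bijective.

If $aP_k$ and $bP_k$ act as $A$ and $B$, then $aP_{k+1}$ and $bP_{k+1}$ act as $A^2BA$ and $(BA)^2$. The latter pair determines $BA$, then $A^2$, and hence $A$ and $B$. The sequence of pairs is therefore purely periodic. Since $P_0$ is empty, $P_k$ acts trivially on $\mathbb Z/7$ whenever $k$ is a multiple of the period.

Let $N$ be a transducer with $y=N(z)$ infinite. Let $M$ read $d$, keep $z_n$ in its state, and feed it to $N$. Apply Lemma 1, and let $\pi:V\to\mathbb Z/7$ be the projection. Choosing $k\in I$ for which $P_k$ acts trivially on $\mathbb Z/7$, we find
$$\pi(t*a)=\pi(t)+1,\qquad\pi(t*b)=2\pi(t),\qquad\pi(t_m)=z_m.$$

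First take $N$ to be the identity, and let $p\ge1$. By Lemma 1(b) and (1), there are arbitrarily large $n$ with $\nu(n)=\nu(p)+1$ and $z_{n-1}\ne1$. For these $n$ we have $d_{n+p}\ne d_n$, so $(z_{n+p-1},z_{n+p})\ne(z_{n-1},z_n)$. Thus $z$ is not ultimately periodic.

Now let $N$ be arbitrary, with $y$ not ultimately periodic. Take the diagram $D$ from Proposition 4. For a class $x$, put $\Sigma(x)=\{\pi(t):t\in x\}$. Then
$$\Sigma(xa)=\Sigma(x)+1,\qquad\Sigma(xb)=2\Sigma(x).$$
By transitivity, all these sets have the same size.

If $\pi(t)=1$, then $M$ behaves identically on $a$ and $b$ in state $t$. So $x$ is blind whenever $1\in\Sigma(x)$.

Let $u\in\Sigma=\Sigma(x)$. For a suitable $j$, the state $x'=xa^j$ has $\Sigma(x')=\Sigma-u+1$, so it is blind. The equation $x'a=x'b$ gives $\Sigma-u+2=2(\Sigma-u+1)$, that is,
$$\Sigma+u=2\Sigma\qquad\text{for every }u\in\Sigma.$$
If $\Sigma$ has two distinct elements, it is invariant under a nonzero translation, so it equals $\mathbb Z/7$. Then every state is blind, $x_m=x_0a^m$, and $w(D)$ is periodic. This contradicts $w(D)\equiv y$.

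So every $\Sigma(x)$ is a singleton. Then $x_m$ determines $z_m$, and $z\le w(D)\equiv y$. ∎

Propositions 4 and 5 prove **Theorem B**.

## 5. Initial segments

In this section an *algebra* is a finite set $A$ with a monoid $\mathcal F$ of maps $A\to A$ that contains all constant maps. A *congruence* is an equivalence relation preserved by $\mathcal F$. Every finite algebra in the usual sense has the same congruences as the algebra of its unary polynomial functions.

An *$\mathcal F$-morphism* is a morphism of the form
$$\varphi(a)=f_1(a)\cdots f_n(a)\qquad(a\in A),$$
where all $f_i\in\mathcal F$ and at least one $f_i$ is the identity. These morphisms are closed under composition. For a congruence $E$, we have $a\mathrel Eb$ if and only if $\varphi(a)/E=\varphi(b)/E$. Hence
$$\varphi(x)/E\equiv x/E\qquad(x\in A^\omega). \tag{8}$$

**Lemma 6.** *For every transducer $M$ with input alphabet $A$, there are an $\mathcal F$-morphism $\varphi$ and a congruence $E$ such that, for every $x\in A^\omega$, the word $M(\varphi(x))$ is finite or equivalent to $x/E$.*

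*Proof.* Choose $w\in A^*$ with $Q\cdot w$ as small as possible, and put $n=|Q|!$. By minimality, $w$ and every word $aw$ permute $Q\cdot w$. Replacing $w$ by $w^n$, assume that $w$ fixes $Q\cdot w$ pointwise.

Put $\varphi_1(a)=w(aw)^n$ and $q_1=q_0\cdot w$. Each $\varphi_1(a)$ takes both $q_0$ and $q_1$ to $q_1$. So, up to a finite prefix, $M(\varphi_1(x))$ equals $\theta(x)$, where $\theta$ is the morphism $\theta(a)=\lambda(q_1,\varphi_1(a))$.

If the words $\theta(a)$ all commute, they are powers of one word. The output is then finite or ultimately periodic, and we take $\varphi=\varphi_1$ and $E=A\times A$.

Otherwise $\theta(ab)\ne\theta(ba)$ for some $a,b\in A$. Then $\theta(A^*)$ contains at least $2^j$ words of length $j|\theta(ab)|$. Put $R=\max_c|\theta(c)|$. The number of words of a given length that have a period at most $R$ is bounded independently of the length. So there is $v\in A^*$ such that $\theta(v)$ is longer than $R$ and has no period at most $R$.

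The distinct words $\theta(cv)$, for $c\in A$, form a prefix code. Indeed, if $\theta(cv)$ were a proper prefix of $\theta(c'v)$, then $\theta(v)$ would have period $|\theta(c')|-|\theta(c)|\le R$.

Fix an ordering of $\mathcal F$ and put
$$\varphi_2(c)=\prod_{f\in\mathcal F}\big(f(c)\,v\big).$$
The distinct words $\theta\varphi_2(c)$ again form a prefix code. Moreover,
$$\theta\varphi_2(c)=\theta\varphi_2(c')\iff\theta(f(c))=\theta(f(c'))\text{ for all }f\in\mathcal F.$$
Since $\mathcal F$ is a monoid, this relation $E$ is a congruence. With $\varphi=\varphi_1\varphi_2$, we get $M(\varphi(x))\equiv\theta\varphi_2(x)\equiv x/E$. ∎

A *presentation* of a bounded lattice $L$ consists of the following data:

1. finite sublattices $L_0\subseteq L_1\subseteq\cdots$ containing 0 and 1, with union $L$;
2. algebras $(A_n,\mathcal F_n)$, with order anti-isomorphisms $u\mapsto E_n(u)$ from $L_n$ onto their congruence lattices;
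3. uniform non-erasing morphisms $\chi_n:A_{n+1}^*\to A_n^*$ such that, for $u\in L_n$ and $a,b\in A_{n+1}$,
$$a\mathrel{E_{n+1}(u)}b\iff\chi_n(a)/E_n(u)=\chi_n(b)/E_n(u). \tag{9}$$

**Lemma 7.** *Every lattice in Theorem C has a presentation.*

*Proof.* For the dual of a congruence lattice, use the same algebra at every level and let $\chi_n$ be the identity.

Let $L$ be countable, bounded and distributive. Finitely generated distributive lattices are finite, so suitable sublattices $L_n$ exist. Let $J_n$ be the set of nonzero join-irreducible elements of $L_n$. Put $A_n=\mathbb F_2^{J_n}$, with standard basis $(e_i)$. Let $E_n(u)$ be agreement on all coordinates $i\le u$, and let $\mathcal F_n$ consist of all maps that preserve every $E_n(u)$.

This monoid contains the translations, so each congruence is the coset relation of a subspace $H$. It also contains the maps $a\mapsto a_je_i$ for $j\le i$. Hence $H$ is spanned by the $e_i$ with $i$ in some upward closed subset of $J_n$. By Birkhoff's representation theorem, $u\mapsto\{i\in J_n:i\le u\}$ is an isomorphism from $L_n$ onto the downward closed subsets of $J_n$. This proves condition 2.

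Let $\chi_n(a)$ list the letters $a_je_i\in A_n$, in a fixed order, over all pairs $i\in J_n$, $j\in J_{n+1}$ with $j\le i$. Then $\chi_n(a)/E_n(u)$ records exactly those $a_j$ for which $j\le i\le u$ for some $i\in J_n$. The element $u$ is the join of the $i\in J_n$ below it, and $j$ is join-prime in $L_{n+1}$. So the condition on $j$ is equivalent to $j\le u$. This proves (9). ∎

**Proof of Theorem C.** Fix a presentation of $L$. We will choose $\mathcal F_n$-morphisms $\varphi_n$ of length at least 2 such that all words $\varphi_n(a)$ begin with the same letter $c_n$. Put $\psi_n=\varphi_n\chi_n$. The limits
$$x_n=\lim_{m\to\infty}\psi_n\cdots\psi_{m-1}(c_m)\in A_n^\omega$$
then exist and satisfy $x_n=\psi_n(x_{n+1})$.

By (8) and (9), the degree $\mathbf y_u$ of $x_n/E_n(u)$ is the same for all $n$ with $u\in L_n$. The map $u\mapsto\mathbf y_u$ preserves order, and $\mathbf y_1$ is the degree of $x_0$. This map is an isomorphism onto $[\mathbf 0,\mathbf y_1]$ provided that the following requirements hold.

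- **(i)** For each transducer $M$, the word $M(x_0)$ is finite or has degree $\mathbf y_u$ for some $u$.
- **(ii)** For each $l$, each pair $u\not\le v$ in $L_l$, and each transducer $N$, we have $N(x_l/E_l(v))\ne x_l/E_l(u)$.

Assign level $l=0$ to the requirements of type (i). List all requirements so that the $n$th has level $l\le n$. At stage $n$, the morphism $\Psi=\psi_l\cdots\psi_{n-1}$ is already fixed, and we will have $x_l=\Psi(x_n)$. We find an $\mathcal F_n$-morphism $\varphi$ such that the $n$th requirement holds whenever $x_n\in\varphi(A_n^\omega)$.

For type (i), apply Lemma 6 to $M\circ\Psi$ and use (8).

For type (ii), put
$$F(x)=N(\Psi(x)/E_l(v)),\qquad G(x)=\Psi(x)/E_l(u).$$
Choose $(a,b)\in E_n(v)\setminus E_n(u)$. For all $x\in A_n^\omega$, we have $F(ax)=F(bx)$, while $G(ax)$ and $G(bx)$ are distinct infinite words.

If $F(ax)$ is always finite, put $w=a$. Otherwise choose $x$ with $F(ax)$ infinite. On one of the inputs $ax$ and $bx$, the outputs of $F$ and $G$ disagree at some position. Let $w$ be a finite prefix of that input which already produces the disagreement. In both cases, $F$ and $G$ differ on every input beginning with $w$. Take $\varphi(c)=wc$.

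To finish stage $n$, choose any letter $c\in A_n$ and set $\varphi_n(a)=\varphi(ca)$. This morphism has the required form, and it ensures that $x_n\in\varphi(A_n^\omega)$. Thus all requirements are met.

At each stage there are at least two choices of $c$. They force incompatible prefixes of $x_0$, since all the morphisms involved are uniform and injective on letters. We obtain $2^{\aleph_0}$ words $x_0$, and hence $2^{\aleph_0}$ degrees.

Finally, $x_0$ is a concatenation of blocks $\psi_0\cdots\psi_n(a)$ of equal length. Each block begins with the prefix $\psi_0\cdots\psi_{n-1}(c_n)$ of $x_0$, and these prefixes become arbitrarily long. So $x_0$ is uniformly recurrent. ∎

## 6. Exact pairs

Fix infinite binary words $z_0,z_1,\dots$. We will interleave them so irregularly that a transducer whose output is independent of the interleaving can make use of only one of them.

The block $0^{2i+c}1$, where $i\ge0$ and $c\in\{0,1\}$, is said to *write $c$ on channel $i$*. For each $i$, a transducer extracts the bits written on channel $i$ from a sequence of blocks.

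A *condition* is a pair $(w,\mathbf m)$, where $w$ is a finite sequence of blocks and $\mathbf m=(m_0,\dots,m_{k-1})\in\mathbb N^k$. The channels $i<k$ are *committed*. A finite sequence of blocks $v$ is a *legal continuation* if, on each committed channel $i$, it writes a prefix of $z_i(m_i)z_i(m_i+1)\cdots$. The other channels are unrestricted. Appending $v$ gives a new condition, with the positions $m_i$ advanced accordingly.

**Lemma 8.** *Let $(w,\mathbf m)$ be a condition with $k$ committed channels, let $M$ be a transducer, and let $\alpha$ be an infinite word. Suppose that:*

1. *$M(wv)$ is a prefix of $\alpha$ for every legal $v$;*
2. *every legal $v$ extends to legal continuations $v'$ with $M(wv')$ arbitrarily long.*

*Then $\alpha$ is ultimately periodic, or $\alpha\le z_i$ for some $i<k$.*

*Proof.* Suppose neither conclusion holds. Each legal $v$ reaches a *configuration* $(q,\mathbf n,h)$, consisting of the state $q_0\cdot wv$, the advanced position vector, and the output length $|M(wv)|$.

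Among reachable configurations, $(q,\mathbf n)$ determines $h$. Indeed, it determines the legal continuations and their outputs. By assumptions 1 and 2, it therefore determines the suffix of $\alpha$ after position $h$. Suffixes of $\alpha$ at different positions are distinct, because $\alpha$ is not ultimately periodic.

Next, start in a reachable configuration and continue forever using only the committed channel $i$. The further output is finite. Otherwise a suffix of $\alpha$ would be a transduct of a suffix of $z_i$. This finite output depends only on $i$, the starting state and the position $n_i$.

Fix a reachable configuration $(q,\mathbf n,h)$. For any $\mathbf n'\ge\mathbf n$ (coordinatewise), advance channel 0 to position $n'_0$, then channel 1 to position $n'_1$, and so on. The phase for channel $i$ starts at position $n_i$, in one of finitely many states. By the previous paragraph, the total additional output has length at most some $H$ that is independent of $\mathbf n'$.

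By assumption 2, we can successively choose $|Q|+1$ reachable configurations $(q^{j},\mathbf n^{j},h_j)$, with associated bounds $H_j$, such that $h_{j+1}>h_j+H_j$. Advance all of them as above to one common vector $\mathbf n'$. The resulting output lengths are pairwise distinct. But two of the resulting states coincide, contradicting the fact that $(q,\mathbf n')$ determines the output length. ∎

**Proof of Theorem D.** Let $\mathcal Z$ be a nonempty countable downward closed set of degrees. Choose binary words $z_0,z_1,\dots$ representing its members, with repetitions allowed.

We build words $x$ and $y$ as limits of two sequences of conditions, starting from empty words with no committed channels. List all pairs $(M,M')$ of transducers with binary input and output. At stage $n$, let the current words be $w$ and $w'$, and treat the $n$th pair by the first case that applies.

*Case 1.* Some legal continuation of the first condition has the property that the output of $M$ is bounded on all its legal extensions, or the same holds for the second condition and $M'$. Append that continuation. Then $M(x)$ or $M'(y)$ will be finite.

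*Case 2.* There are legal continuations $v,v'$ such that $M(wv)$ and $M'(w'v')$ disagree at some position. Append them. Then $M(x)\ne M'(y)$.

*Case 3.* Otherwise, append nothing. Since Case 1 fails, there is an increasing sequence of legal continuations of the second condition along which the outputs of $M'$ converge to an infinite word $\alpha$. Since Case 2 fails, $M(wv)$ is a prefix of $\alpha$ for every legal $v$. Since Case 1 fails, assumption 2 of Lemma 8 also holds. So the degree of $\alpha$ lies in $\mathcal Z$, and $M(x)$ will be finite or equal to $\alpha$.

End stage $n$ by doing the following to both conditions.

- Commit channel $n$, with position 0.
- Write one more bit on every committed channel.
- Append a block on an uncommitted channel, chosen so that the current word disagrees with the $n$th word in a fixed list of all binary words with degree in $\mathcal Z$. This is possible because the blocks form a prefix code.

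New commitments only restrict the legal continuations, so the conclusions of all three cases persist.

In both $x$ and $y$, channel $i$ carries a finite word followed by $z_i$. Hence every degree in $\mathcal Z$ lies below both. Conversely, if $M(x)=M'(y)$ is infinite, then Case 3 applied to $(M,M')$, so its degree lies in $\mathcal Z$. Neither $x$ nor $y$ has degree in $\mathcal Z$, so they are incomparable.

Finally, suppose that a nonempty set $\mathcal X$ of degrees has a supremum $\mathbf s$. Then $\mathcal X$ is countable, since it lies below $\mathbf s$. Apply the first part to its downward closure. Both resulting degrees bound $\mathcal X$, so $\mathbf s$ is a common lower bound of them. Thus $\mathbf s$ lies below some member of $\mathcal X$, and is the greatest element of $\mathcal X$. ∎

## 7. The first-order theory

**Proof of Theorem E.** Transducibility is an arithmetical relation on infinite binary words. So every sentence about $(\mathcal D,\le)$ translates effectively into a sentence of second-order arithmetic.

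For the converse, let $\operatorname{Max}(\mathbf x,\mathbf y)$ be the set of maximal common lower bounds of $\mathbf x$ and $\mathbf y$. It is defined by a fixed first-order formula, and it is always a countable antichain. By Theorem D, every nonempty countable antichain has this form.

Five such antichains $N,C,C_1,C_2,C_3$ define a ternary relation on $N$:
$$R(\mathbf n_1,\mathbf n_2,\mathbf n_3)\iff\exists\mathbf c\in C\ \bigwedge_{i=1}^3\exists\mathbf c_i\in C_i\ \ (\mathbf n_i\le\mathbf c_i\le\mathbf c).$$
Using the same $N$ twice, nine antichains define a structure $(N,R_+,R_\times)$ with two ternary relations. Such a structure is specified by 18 degree parameters.

Some choice of parameters gives $\mathbb N$ with the graphs of addition and multiplication. To see this, form a partial order with one minimal element for each natural number. For each of the two graphs and each triple $t=(n_1,n_2,n_3)$ in it, add new elements $c_t,c_{t,1},c_{t,2},c_{t,3}$ with
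$$n_i<c_{t,i}<c_t\qquad(i=1,2,3).$$
Take the order generated by these relations, and embed it in $\mathcal D$ by Theorem A. The images of its nine kinds of elements are the required antichains.

For every choice of parameters, the sets $N\cap\operatorname{Max}(\mathbf x,\mathbf y)$ range over all subsets of $N$. For nonempty subsets this follows from Theorem D. For the empty set, take $\mathbf x=\mathbf y\notin N$. So quantification over arbitrary subsets of $N$ can be expressed by quantification over pairs of degrees.

There is therefore a first-order formula saying that the parameters define a model of the second-order Peano axioms, with induction over all subsets. This formula is satisfiable in $\mathcal D$. By Dedekind's categoricity theorem, every such model is isomorphic to $(\mathbb N,+,\times)$.

A sentence of second-order arithmetic is thus true if and only if its translation holds in $\mathcal D$ for all parameters satisfying this formula. Both translations are computable and can be made injective by padding. By Myhill's isomorphism theorem, the two theories are recursively isomorphic. ∎
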